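\documentclass{amsart}
\usepackage{amssymb}

\title{Finite Lists of Variants of $K$-theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\add}{add}
\DeclareMathOperator{\Add}{Add}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\F}{\mathbb F}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cM}{\mathcal M}
\newcommand{\st}[2]{\par\medskip\noindent(#1)\enspace{\itshape #2}\par\medskip}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}

\begin{document}

\maketitle

\section*{Introduction}

An involution on a space or on a $C^*$-algebra gives rise to three
$K$-theories. Besides the ordinary and the equivariant theory there is the
variant $K_\pm$, which arose in the study of orientifolds and which Atiyah
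and Hopkins~\cite{AH} defined as the third term of the exact triangle
relating the other two. It turned out later that nothing further is needed.
Rosenberg~\cite{Ro} used this third theory to obtain a K\"unneth theorem.
K\"ohler~\cite{Ko} proved, for any group of prime order, that the three
terms of the triangle and the operations between them compute equivariant
$KK$-theory.

A larger finite group $G$ has many more variants, coming from subgroups,
twistings, relative groups and so on, and one would like to know whether
some finite list of them is again enough. The problem goes back to the
equivariant universal coefficient theorem of~\cite{RS}, which excludes
finite groups. It has gained weight from the theorem of Gabe and
Szab\'o~\cite{GS} that pointwise outer $G$-actions on stable Kirchberg
algebras are cocycle conjugate exactly when they are $KK^G$-equivalent.
Dell'Ambrogio~\cite{De} has constructed spectral sequences for all finite
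$G$. Meyer and Nadareishvili have universal coefficient theorems after
inverting $|G|$~\cite{MN1}, and for cyclic groups of square-free
order~\cite{MN2}. In this paper we answer the question for every finite
group.

Let $\cB^G\subset KK^G$ be the bootstrap class. It is the localizing
subcategory generated by the algebras $C(G/H)$, and it consists of the
separable $G$-algebras equivalent to one of type~I~\cite{MN1}. Call an
algebra $C$ \emph{finite} if it lies in the thick subcategory generated by
the $C(G/H)$. Each finite algebra defines a variant
\[
h(A)=KK_0^G(C,A),
\]
which is a module over its ring of operations $\Gamma=KK^G_0(C,C)$. By
taking direct sums, a finite list of variants is again of this form. We
always require a list to contain $K_0^H$ and $K_1^H$ for all subgroups $H$.
We call it \emph{sufficient} if, for all $A,B\in\cB^G$ and every
$\Gamma$-isomorphism $\varphi:h(A)\to h(B)$, there is a $KK^G$-equivalence
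which induces $\varphi$ on all the groups $K^H_*$.

\begin{thmA}
A finite group $G$ has a sufficient finite list if and only if each of its
non-trivial Sylow subgroups is one of
\[
\Z/p,\qquad \Z/p^2,\qquad \Z/8,\qquad \Z/2\times\Z/2 .
\]
If such a $G$ is abelian, the list can be chosen so that
$KK_0^G(A,B)\to\Hom_\Gamma(hA,hB)$ is surjective for all $A\in\cB^G$ and
all separable $B$.
\end{thmA}

Thus, by~\cite{GS}, finitely many $K$-groups classify the pointwise outer
bootstrap actions of $A_5$ or $\Z/8$ on stable Kirchberg algebras, while no
finite list is sufficient for any other group of order $8$. The negative
statement concerns the realization of isomorphisms. We do not claim to
exclude an invariant which separates equivalence classes without realizing
isomorphisms. The $p$-groups in Theorem~A are exactly those whose $p$-adic
integral representations are of finite or tame type~\cite{Di}, although our
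proof does not use this.

The case nearest to~\cite{AH} is that of two commuting involutions, and
here the answer takes the classical form.

\begin{thmB}
Let $G=\Z/2\times\Z/2$. There is an explicit sum $C$ of $22$ finite algebras
such that, with $h_*=KK^G_*(C,-)$ and $\Gamma_*=h_*(C)$, there are natural
exact sequences
\begin{gather*}
0\to\Ext^1_{\Gamma_*}(h_{*+1}A,h_*B)\to KK^G_*(A,B)\to
\Hom_{\Gamma_*}(h_*A,h_*B)\to0,\\
0\to h_*A\otimes_{\Gamma_*}K^G_*(C\otimes B)\to K_*^G(A\otimes B)\to
\Tor_1^{\Gamma_*}(h_{*+1}A,K_*^G(C\otimes B))\to0
\end{gather*}
for all $A\in\cB^G$ and all separable $B$.
\end{thmB}

Six of these $22$ theories are the equivariant $K$-theories of the subgroups
and the projective $K$-theory of $G$. Nine are groups $K_\pm$. The other
seven are further relative groups.

The general method is that of geometric resolutions~\cite{At}. In Section~2
we reduce their existence to a question about lattices, of the kind
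introduced by Auslander~\cite{Au}. Section~3 treats the four-group. In
Section~4 we show that the lattices for a cyclic $p$-group come from matrix
factorizations of an explicit polynomial, and in Section~5 we use this for
the orders $p$, $p^2$ and $8$. Sections~6 and~7 complete the two halves of
Theorem~A.

\section*{2. Reduction to lattices}

We write $\add C$ for the summands of finite sums of copies of $C$, and
$\Add C$ when countable sums are allowed. Suspensions are not included. A
map $C_0\to A$ with $C_0\in\Add C$ is a \emph{$C$-approximation} if every
map $C\to A$ factors through it. When $A$ is finite, or finitely generated,
we take $C_0\in\add C$.

An \emph{order} is a ring $\Lambda$, free of finite rank over $\Z$ or
$\Z_p$, with $\Lambda\otimes\Q$ semisimple. A \emph{lattice} is a finitely
generated torsion-free $\Lambda$-module. A lattice $M$ with
$\Lambda\in\add M$ is an \emph{Auslander generator} if every lattice $L$ has
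an $M$-approximation with kernel in $\add M$. This says that $\Hom(M,L)$ has
projective dimension at most one over $\End(M)$, so over $\Z$ it can be
checked after completing at each prime. The kernel $K$ of an approximation
$M_0\to L$ has $\Ext^1(M,K)\subset\Ext^1(M,M_0)$. A sufficient condition is
therefore that $M$ be cluster tilting in the sense of Iyama~\cite{Iy}:
\begin{equation}
\add M=\{L:\Ext^1(M,L)=0\}.\tag{2.1}
\end{equation}

If $\Lambda$ is Gorenstein then $\Ext^1(L,\Lambda)=0$ for all lattices, and
we have Auslander's duality~\cite{Au2} for homomorphisms modulo projectives:
\begin{equation}
\underline{\Hom}(L,N)^\vee\cong\underline{\Hom}(N,\nu L).\tag{2.2}
\end{equation}
Here $\nu$ is the tensor product with the dual bimodule $\Lambda^*$, and it
is the identity if $\Lambda$ is symmetric. To handle infinitely generated
modules we need the following fact.

\st{2.3}{A flat module $K$ over a $\Z$-order is projective if it is free as
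an abelian group.}

Indeed $\Lambda\otimes\Q$ is separable, so some integer $n>0$ kills
$\Ext^1(K,-)$. If $N$ is a syzygy of $K$, then $\Ext^1(K,N)$ embeds in
$\Ext^1_\Lambda(K,N/n)=\Ext^1_{\Lambda/n}(K/n,N/n)$. This vanishes, because
flat modules over an Artinian ring are projective.

Now we return to $K$-theory. For a cyclic $p$-group put
$P=\bigoplus_HC(G/H)$. For the four-group take the same sum and add $M_2$,
with the action given by the irreducible projective representation. For a
product of such groups of coprime orders take the tensor product. Put
\[
k_j=KK_j^G(P,-),\qquad\Lambda=k_0P .
\]
Then $k_*$ detects equivalences in $\cB^G$, and $k_1P=0$. The ring $\Lambda$
has the irreducible equivariant bimodules as a basis. It is a symmetric
order, by Frobenius reciprocity. For a lattice $L$ let $X_L$ be the cone of
a map in $\add P$ which presents $L$. Then $k_0X_L=L$, and $k_1X_L$ is a
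second syzygy of $L$.

In Sections 3, 4 and 6 we shall prove:

\st{2.4}{If $X$ is finite, $k_1X=0$ and $k_0X$ is a lattice, then $k_0X$ is
projective.}

Let us assume this for the moment and draw the consequences.

\st{2.5}{If $Y\in\cB^G$ and $k_*Y$ is free abelian, then $Y$ is the cone of
a map in $\Add P$. Hence every homomorphism $k_0Y\to k_0A$ is induced by a
map $Y\to A$, and a map which induces zero factors through $\Add\Sigma P$.}

Choose $P_0\to Y$, with $P_0\in\Add P$, surjective on $k_0$. Its fibre $Y'$
has $k_1Y'=0$ and $k_0Y'$ free abelian, and we must show that $k_0Y'$ is
projective. For finite $Y$ this is (2.4). In general let $L\subset k_0Y'$ be
finitely generated, and realize the inclusion by a map $X_L\to Y'$. The
finite case, applied to $\Sigma X_L$, gives a triangle
$\Sigma^{-1}P^1\to X_L\to P^0$ with $P^j\in\add P$. Since $k_1Y'=0$ our map
factors through $P^0$. So $k_0Y'$ is flat, and (2.3) applies.

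It follows that such a $Y$ lies in $\Add(X_M\oplus\Sigma P)$ whenever
$k_0Y\in\Add M$. For there are maps $Y\to X\to Y$, with $X\in\Add X_M$, whose
composite is the identity on $k_0$. It therefore differs from $1_Y$ by a map
through $\Add\Sigma P$.

\st{2.6}{Let $M$ be an Auslander generator for $\Lambda$, and put
$C=X_M\oplus P\oplus\Sigma P$. Then every $C$-approximation $C_0\to A$ in
$\cB^G$ has its fibre $C_1$ in $\Add C$. Consequently every
$\Gamma$-homomorphism $hA\to hB$ comes from $KK_0^G(A,B)$.}

Any finitely generated $\Lambda$-module $N$ is the quotient of a lattice by
a projective module: embed a syzygy of $N$ as a pure submodule of a
projective and push out. As $\Ext^1(M,\Lambda)=0$, it follows that
$\Hom(M,N)$ has projective dimension at most one. So $\Hom(M,k_0A)$ has flat
dimension at most one. The sequence
\[
0\to k_*C_1\to k_*C_0\to k_*A\to0
\]
is exact. In degree $0$ it stays exact under $\Hom(M,-)$, because maps
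$M\to k_0A$ come from maps $X_M\to A$. Thus $\Hom(M,k_0C_1)$ is flat, and by
(2.3) it is projective. Hence $k_0C_1\in\Add M$ and $C_1\in\Add C$. Finally,
a homomorphism $hA\to hB$ determines a map $C_0\to B$ which vanishes on
$C_1$, and so factors through $A$.

The topological input for (2.4) is one exact sequence. Let $\lambda$ be a
character of $H\subset G$ with kernel $H'$, let $\sigma$ generate $H/H'$, and
suppose that $K_1^H(X)=K_1^{H'}(X)=0$. We compute
$K_*^H(X\otimes C(S(\lambda)))$ in two ways, where $S(\lambda)$ is the unit
circle. The Gysin sequence gives the cokernel and kernel of $1-\lambda$. The
decomposition of the circle into two equivariant cells gives the kernel and
cokernel of $1-\sigma$. Splicing these we get the periodic exact sequence
\begin{equation}
K_0^H\xrightarrow{1-\lambda}K_0^H\xrightarrow{\mathrm{res}}K_0^{H'}
\xrightarrow{1-\sigma}K_0^{H'}\xrightarrow{\mathrm{ind}}K_0^H
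\xrightarrow{1-\lambda}K_0^H.\tag{2.7}
\end{equation}

\section*{3. Two commuting involutions}

Let $G=\Z/2\times\Z/2$. The summands of $P$ fall into two families,
\[
P_1=\mathbb C,\quad P_2=C(G),\quad P_3=M_2\qquad\text{and}\qquad P_4,P_5,P_6,
\]
the last three being the $C(G/H)$ with $|H|=2$. We view them as the vertices
of the complete bipartite graph. The letters $v,w$ denote vertices in
opposite families, and $v',v''$ are the other members of the family of $v$.

The bimodules are easily counted. At each vertex the irreducible ones form a
four-group. Along an edge $vw$ there are two, permuted transitively by the
groups at both ends. We choose one, and write $r$ for it and for its dual.
Then $r^2=1+g_{vw}$ at $v$, and the three $g_{vw}$ are the three involutions
at $v$. Between $v$ and $v'$ there is a single irreducible, which is the
product along any path of length two. So $\Lambda$ has rank $72$.

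This leads to the following model, in which $\pi$ is an odd symbol with
$\pi^2=2$. We work over $\Z_2$. Take ten $\Z/2$-graded vector spaces over
$\Q_2(\pi)$, namely $V_0$ and one $V_\chi$ for each edge $\chi$, with
projections $e_0,e_\chi$. A $\Lambda$-lattice is a family of lattices
\[
L_v\subset V_0\oplus\bigoplus_wV_{vw},
\]
spanning the even part for $v\le3$ and the odd part for $v\ge4$, and
preserved by the maps
\[
r=\pi(e_0+e_{vw}):L_v\to L_w .
\]
The bimodule from $v$ to $v'$ acts as $2e_0$. These formulae respect the
products just listed and embed $\Lambda$ in the $72$-dimensional algebra
$M_6(\Q)\times M_2(\Q)^9$. They also show that $\Lambda[\frac12]$ is a
product of matrix rings over $\Z[\frac12]$, so that only the prime $2$ needs
attention. We put
\[
U_v=e_0L_v,\qquad T_v=L_v\cap V_0,\qquad L_v^w=L_v\cap(V_0\oplus V_{vw}).
\]

If $L$ has no projective summand then
\begin{equation}
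2e_0L_v\subset L_v,\qquad 2e_\chi L_v\subset L_v.\tag{3.1}
\end{equation}
For, since $\Lambda$ is symmetric, $L_v$ has no free summand over the group
ring at $v$. So the norm $4e_0$ maps $L_v$ into $2L_v$, and each $4e_\chi$
at $v$ is congruent to the norm modulo $2$.

We first prove (2.4). Let $L=k_0X$. We apply (2.7) to $X$ and to
$X\otimes M_2$, for all inclusions of index two. For each oriented edge this
gives
\begin{equation}
rL_v=L_w^v,\tag{3.2}
\end{equation}
and for distinct edges $\chi=vw$, $\chi'=vw'$ it gives
\begin{equation}
L_v\cap(V_\chi\oplus V_{\chi'})=2(e_\chi+e_{\chi'})L_v.\tag{3.3}
\end{equation}
We may remove the projective summands, and must then show that $L=0$. By
(3.1) and (3.3), $(e_\chi+e_{\chi'})L_v=e_\chi L_v\oplus e_{\chi'}L_v$. So
$L_v$ is the sum of the kernels of $e_\chi$ and $e_{\chi'}$ on it. Applying
$\pi e_0$ and using (3.2) we get $\pi U_v=T_w+T_{w'}$. Hence $U_v$ depends
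only on the family of $v$, and $e_0L_v^w=\pi U_w$ is independent of $w$.

Given $l\in L_v^w$ we can therefore find $l'\in L_v^{w'}$ with
$e_0l=e_0l'$. Applying (3.3) to $l-l'$ shows that $e_\chi l\in2e_\chi L_v$.
By (3.2) this says that $e_\chi L_w\subset\pi e_\chi L_v$. The same holds
with $v$ and $w$ interchanged, so every $V_\chi$ is zero. Now (3.2) gives
$2L=L$, and $L=0$ as required.

Next we construct an Auslander generator. Let $\Delta_k\subset\Z_2^k$ consist
of the vectors whose coordinates all have the same parity, and $\Theta_k$ of
those with even sum. We define lattices $M$ of four types by generators
$l_v\in M_v$ and relations.

\begin{enumerate}
\item[$Q_{vw}$:] One generator $l_v$, with $rl_v=0$ in $M_w$. This is
supported on the two edges $vw',vw''$, with $M_v=\Delta_2$ and
$M_{w'}=\pi\Delta_1$.
\item[$D_v$:] One generator $l_v$, with $2e_0l_v=0$ in $M_{v'}$ and in
$M_{v''}$. This is supported on the three edges at $v$, with $M_v=\Delta_3$
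and $M_w=\pi\Delta_1$.
\item[$D'_w$:] Generators $l_v,l_{v'},l_{v''}$, with equal images under $r$
in $M_w$. This is supported on $V_0$ and the six edges not at $w$, with
$M_v=\Delta_3$, $M_w=\pi\Delta_1$ and $M_{w'}=\pi\Theta_4$.
\item[$E$:] Generators $l_v$ for all $v$ in one family, with
$2e_0l_{v'}=2e_0l_{v''}$ in each $M_v$. This is supported on all ten spaces,
with $M_v=\Delta_4$ and $M_w=\pi\Theta_4$.
\end{enumerate}

The descriptions follow directly from the relations. At the vertex of a
generator we get, in the four cases, the group ring modulo $1+g_{vw}$, modulo
the norm, modulo $(1+g_{vw})(1-g_{vw'})$, and with half the norm adjoined.
At any other vertex we get $0$, or $\Z_2$, or three copies of $\Z_2[\Z/2]$
with their norms identified. In particular there is no torsion.

From now on let $M$ be the sum of $\Lambda$ and these $18+6+6+2$ lattices.
For a lattice presented by a matrix $\alpha$, the group $\Ext^1(-,L)$ is the
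torsion in the cokernel of $\Hom(\alpha,L)$. So $\Ext^1(M,L)=0$ is equivalent
to the conjunction of (3.2), which comes from the $Q$'s, and the following
three conditions, which come from $D$, $D'$ and $E$.

\st{3.4}{$2U_v=T_{v'}\cap T_{v''}$.}
\st{3.5}{If elements of $L_w^v$, $L_w^{v'}$ and $L_w^{v''}$ are congruent
modulo $2L_w$, then they lie in $T_w+2L_w$.}
\st{3.6}{Every triple in $T_v\oplus T_{v'}\oplus T_{v''}$ with sum zero has
the form $2(u'-u'',\,u''-u,\,u-u')$, with $u\in U_v$, $u'\in U_{v'}$,
$u''\in U_{v''}$.}

These conditions hold for $L=M$. For projective lattices this is automatic.
For the others (3.2) and (3.4) are read off from the list. Condition (3.6)
follows from (3.4), since $V_0$ has rank at most one and the triples are then
generated by those with a zero entry. Condition (3.5) is trivial when an edge
at $w$ is missing from the support. In $\Delta_3$ and $\Delta_4$ the
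congruences force all edge coordinates into $4\Z_2$. In $\Theta_4$ they force
all coordinates to be even, and $2\Z_2^4=T_w+2\Theta_4$.

Conversely, suppose that $L$ satisfies the four conditions and has no summand
in $\add M$. We shall show that $L=0$. By (3.1) and (3.4),
$2U_v\subset T_v\cap T_{v''}=2U_{v'}$. So we may write $U=U_1=U_2=U_3$ and
$U'=U_4=U_5=U_6$.

Let $E$ be generated by the first family. Any $u\in U$ lifts to
$L_1,L_2,L_3$ and so defines a map $E\to L$. In the other direction, let
$\lambda$ be a linear form on the odd part of $V_0$ which is integral on
$T_4+T_5+T_6$, and extend it to integral forms $\lambda_w$ on the $L_w$. Use
$2\pi\lambda$ on $V_0$ and $2\pi\lambda_w$ on $V_{vw}$. This defines a map
$L\to E$: the coordinates are integral by (3.1), and the parity conditions
hold because $\lambda_w$ is integral on $L_w$ and on $rL_v$. The composite
$E\to L\to E$ is multiplication by $2\lambda(\pi u)$ on $V_0$. If this were
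odd, the scalars on all ten spaces would be odd, and $E$ would be a summand.
We conclude that
\[
\pi U\subset T_4+T_5+T_6.
\]
Similarly, by (3.2), an element $b\in T_4$ defines a map $D'_4\to L$. A form
$\lambda$ integral on $T_5+T_6$ defines a map $L\to D_4'$ by the same
formulae, and the composite is $2\lambda(b)$ on $V_0$. So
$T_4\subset T_5+T_6$, and (3.6) then gives $T_4\subset2U'$. The same holds
for $T_5$ and $T_6$, whence $\pi U\subset2U'$. By symmetry
$\pi U'\subset2U$, and so $V_0=0$.

For each edge $\chi=vw$ the sum $N_\chi=e_\chi L_v\oplus e_\chi L_w$ is a
free graded $\Z_2[\pi]$-module, and now (3.2) says that
$L\cap V_\chi=\pi N_\chi$. So $L$ is determined by the images of the $L_v$ in
$\bigoplus_\chi N_\chi/\pi$. Each of these is a subspace of a sum of three
$\F_2$-spaces, which maps onto each summand and meets each in zero. By the
classification of representations of the quiver $D_4$, such a system is a sum
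of lines with two non-zero quotients, lines with three, and planes with three
distinct quotient lines. Lifting bases, we see that $L$ is a sum of lattices
$Q_{vw}$, lattices $D_v$, and lattices with $L_v=\Theta_3$. The last violate
(3.5), as the vectors $(2,0,0)$, $(0,2,0)$, $(0,0,2)$ show. Thus $L=0$, and
$M$ satisfies (2.1).

We can now deduce Theorem~B. The presentations above are defined over $\Z$,
and (2.6) applies. By (2.2) the group $\Ext^1(M,\Omega^2M)$ is dual to
$\Ext^1(M,M)=0$. So $k_1X_M\in\add M$, and
$\add(X_M\oplus P\oplus\Sigma P)$ is closed under suspension. The triangle in
(2.6) therefore gives a projective resolution
\[
0\to h_*C_1\to h_*C_0\to h_*A\to0 .
\]
Applying $KK^G_*(-,B)$ and $K_*^G(-\otimes B)$ to it yields the two
sequences.

Comparing supports shows that $\Omega^2$ interchanges $Q_{vw}$ with $Q_{wv}$,
and $D_v$ with $D'_v$. It also interchanges the two lattices $E$, since at a
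generating vertex of $E$ the lattice $\Omega^2E$ is the maximal ideal
$2\Theta_4$ of the group ring. Up to suspension there remain $22$ algebras:
\begin{enumerate}
\item the six $P_v$;
\item the nine cones of $r$, which represent the theories $K_\pm$ for the
three sign representations of $G$, for their twists by $M_2$, and for the
three subgroups of order two;
\item the six cones of the maps $P_{v'}\oplus P_{v''}\to P_v$;
\item the cone of the skew $3\times3$ matrix of irreducible bimodules acting
on $P_1\oplus P_2\oplus P_3$.
\end{enumerate}

\section*{4. Relation to matrix factorizations}

Let $G$ be cyclic of order $p^n$, with generator $s$ and faithful character
$t$. Let $H_v$ be the subgroup of order $p^v$ and put $P_v=C(G/H_v)$. For
$u\le v$, both $KK^G_0(P_u,P_v)$ and $KK^G_0(P_v,P_u)$ are free of rank one
over
\[
\Z[s,t]/(t^{p^u}-1,\;s^{p^{n-v}}-1),
\]
and they are generated by iterated induction $i$ and restriction $r$. Between
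$v-1$ and $v$ the composites are cyclotomic polynomials:
$ir=\Phi_{p^v}(t)$ and $ri=\Phi_{p^{n+1-v}}(s)$. Once $p$ is inverted,
$\Lambda$ becomes a product of matrix rings over rings $\Z[\zeta,1/p]$, with
$\zeta$ of $p$-power order. So we may again work over $\Z_p$.

In the regular local ring $S=\Z_p[[t-1,s-1]]$ put
\[
f_0=t-1,\qquad f_v=\Phi_{p^v}(t)+\Phi_{p^{n+1-v}}(s)-p\quad(1\le v\le n),
\qquad f_{n+1}=s-1,
\]
and let $W=f_0\cdots f_{n+1}$. For an involution $W=(t-1)(t+s)(s-1)$, and the
three factors will correspond to $K$, $K_\pm$ and $K_G$.

Write $f_I=\prod_{j\in I}f_j$. If every element of $I$ is less than every
element of $J$, then
\begin{equation}
(f_I,f_J)=\Bigl(\prod_{j\in I}\Phi_{p^j}(t),\;
\prod_{k\in J}\Phi_{p^{n+1-k}}(s)\Bigr).\tag{4.1}
\end{equation}
To see this, note that for $j<k$ both $f_j$ and $f_k$ vanish when $t$ and $s$
are roots of unity of orders $p^j$ and $p^{n+1-k}$. The right side is a
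radical ideal, so it contains the left. Let $d_j=\deg\Phi_{p^j}$. Modulo $p$
we have $f_v=(t-1)^{d_v}+(s-1)^{d_{n+1-v}}$ for $1\le v\le n$, and so $f_j$
and $f_k$ have intersection number $d_jd_{n+1-k}$. Thus the two ideals have
the same colength modulo $p$. Since the quotient by the right side is free
over $\Z_p$, they are equal.

Consider the homotopy category of matrix factorizations of $W$ over $S$, and
write $[\ ,\ ]$ for its morphisms. It contains the rank one factorizations
$O_I=(f_I,f_{I^c})$, with $\Sigma O_I=O_{I^c}$. To study it we introduce the
ring
\[
\cA=S[F_0,\dots,F_{n+1}]/(F_j^2-f_j),
\]
graded by the group of subsets of $\{0,\dots,n+1\}$ under symmetric
difference. All modules over rings of this kind will be graded, and CM will
mean maximal Cohen--Macaulay. The components of a CM module $N$ in degrees
$\emptyset$ and $\emptyset^c$, with the operator $\prod F_j$, form a matrix
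factorization $eN$. The free module generated in degree $I$ gives $O_I$.

Let $I$ be proper and non-empty. Then $F_I,F_{I^c},p$ is a system of
parameters, and so a regular sequence on $N$. A chain map $O_I\to eN$ is a
pair $(a,b)$ with $F_{I^c}a=F_Ib$. By regularity it equals $(F_Im,F_{I^c}m)$
for a unique $m\in N_I$. Dividing by homotopies we find
\begin{equation}
[O_I,eN]=\bigl(N/(F_I,F_{I^c})N\bigr)_I,\tag{4.2}
\end{equation}
and this group is torsion-free. In particular
$[O_I,O_J]=S/(f_{I\cap J},f_{I^c\cap J^c})$.

Put $O_v=O_{\{0,\dots,v\}}$ for $0\le v\le n$, and $O=\bigoplus O_v$. The
generating maps between $O_{v-1}$ and $O_v$ compose to $f_v$, as do $r$ and
$i$. Together with (4.1) this gives
\begin{equation}
[O,O]\cong\Lambda,\qquad[O,\Sigma O]=0.\tag{4.3}
\end{equation}
So we have a functor $k_*=[O,-]_*$ from matrix factorizations to
$\Lambda$-modules, just as for algebras.

We now prove (2.4) in both categories at once. Let $L=k_0X$, with components
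$L_v$. We claim that there is an exact sequence
\[
L_v\to L_0\xrightarrow{\,1-\sigma\,}L_0\to L_v,\qquad\sigma=s^{p^{n-v}},
\]
whose outer maps are operations in $\Lambda$. For algebras this is (2.7). For
matrix factorizations let $J=\{v+1,\dots,n+1\}$, and splice the sequences
which come from the triangles
\[
O_0\to O_{\{0\}\cup J}\to\Sigma O_v,\qquad
\Sigma O_v\to O_{\{0\}\cup J}\to O_0 .
\]
The middle map is then $f_J$, which by (4.1) is a unit multiple of $1-\sigma$
on $L_0$.

Thus the coinvariants of $L_0$ under every subgroup are torsion-free. For a
cyclic $p$-group this implies that $L_0$ is a permutation lattice, by the
theorem of Endo and Miyata~\cite{EM} (see~\cite{TW} for the $p$-adic form).
The generator of a summand $\Z_p[G/H_v]$ is fixed by $H_v$, so it lies in
$r^vL_v$. Hence there is a map to $X$ from an object of $\add P$, or of
$\add O$, which is an isomorphism at the vertex $0$. (For algebras we first
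approximate the generators by integral classes.)

Its cone has $k_*=0$ at $p$. For algebras, the two computations behind (2.7)
show that $1-t$ is invertible on its $p$-completed equivariant $K$-groups,
and Nakayama's lemma applies. For matrix factorizations, the cone is an exact
complex of free modules over the regular ring $S/f_0$, so its minimal model
is zero. This proves (2.4). The finite case of (2.5) follows for matrix
factorizations as before.

\st{4.4}{If the CM modules over $\cA$ have an Auslander generator $N$, then
$k_0(eN)$ is an Auslander generator for $\Lambda$.}

Here $N$ is required to contain all shifts of $\cA$. Given a lattice $L$, let
$X$ be the matrix factorization which is the cone of a presentation of $L$.
Let $\tilde X$ be the coinduced $\cA$-module, whose component of degree $I$
consists of the chain maps $O_I\to X$. Then $e\tilde X=X$, and chain maps
$eN\to X$ correspond to maps $N\to\tilde X$.

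The module $\tilde X$ is the kernel of a map of free $S$-modules, so it has
depth at least two. By~\cite{AB} it is the quotient of a CM module by a free
module. Approximating that CM module, and using $\Ext^1(N,\cA)=0$, we get a
surjective $N$-approximation $N_0\to\tilde X$ with kernel $N_1\in\add N$. So
there is a triangle $eN_1\to eN_0\to X$ in which the second map is an
$eN$-approximation. Since $O\oplus\Sigma O\in\add eN$, it gives a short exact
sequence on $k_0$. By (4.2) and (2.5), every map $k_0(eN)\to L$ comes from a
map $eN\to X$. This proves (4.4).

\section*{5. The small cyclic groups}

So far we have replaced the $K$-theory of a cyclic group by the commutative
ring $\cA$. For $n=1$ the three $f_j$ generate the maximal ideal of $S$, so
$\cA$ is regular and its CM modules are free. This is K\"ohler's case. For
the orders $p^2$ and $8$ we shall reduce to a curve.

For a Gorenstein ring $B$ let $D(B)$ be the bounded derived category of graded
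modules modulo perfect complexes. This is also the stable category of CM
modules~\cite{Bu}. An Auslander generator of $D(B)$ will mean an object $N$
such that every object has an $N$-approximation with fibre in $\add N$. On
adding the free modules it becomes one in the previous sense. The next
statement rests on a form of the usual semiorthogonal decomposition of a root
stack~\cite{IU}.

\st{5.1}{Let $R$ be a graded complete regular local ring and $f,f'$ a regular
sequence of degree zero. Put $B=R/(f,f')$ and
$R^\sharp=R[F,F']/(F^2-f,F'^2-f')$, with two new factors $\Z/2$ in the
grading.

\textup{(a)} If $R/f$ and $R/f'$ are regular, then $D(R^\sharp)\simeq D(B)$.

\textup{(b)} Suppose that $D(R/f)$ and $D(R/f')$ have finitely many
indecomposables, and that every $N\in D(B)$ with $N[2]\cong N$ is a summand
of an Auslander generator. Then $D(R^\sharp)$ has an Auslander generator.}

Let $\iota$ regard a $B$-module as an $R^\sharp$-module in bidegree $00$. The
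Koszul complex on $F,F'$ gives it a left adjoint and a right adjoint $\rho$.
All three functors preserve perfect complexes, so they pass to the categories
$D$. The left adjoint sends $\iota N$ back to $N$, so $\iota$ is fully
faithful.

For a CM module $X$ over $R^\sharp$ we have an exact sequence
\[
0\to R^\sharp\otimes_RX_{11}\to
(R^\sharp\otimes_{R[F]}X_{*1})\oplus(R^\sharp\otimes_{R[F']}X_{1*})
\to X\to\iota N\to0 .
\]
In bidegree $00$ it is the Koszul complex, and in the other bidegrees it is
split. The first term is free. Call the second $A$, so that we have a
triangle $A\to X\to\iota N$. The left adjoint of $\iota$ kills $A$, so
$\Hom(A,\iota-)=0$. Moreover $X_{*1}$ and $X_{1*}$ are matrix factorizations
of $f$ and $f'$, that is, objects of $D(R/f)$ and $D(R/f')$. In case (a)
these categories vanish, so $A=0$.

In case (b) all the objects $A$ lie in $\add A^\circ$, for a single object
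$A^\circ\cong A^\circ[2]$ of the same form. Let $N^\circ$ be an Auslander
generator containing $\rho A^\circ$, and take an approximation
$N_0\to\rho X$, with fibre $N_1$. Then $A\oplus\iota N_0\to X$ is an
approximation for $A^\circ\oplus\iota N^\circ$. Its fibre is in the image of
$\iota$, and applying $\rho$ identifies it with $\iota(N_1\oplus\rho A)$.
This proves (5.1).

\medskip
Consider first the \textbf{order $p^2$}. We apply (a) with $R=S[F_0,F_3]$,
$f=f_1$ and $f'=f_2$. Write $X=F_0$, $Y=F_3$ and $d=2p-2$. Let $V$ be the
discrete valuation ring $\Z_p[\zeta][X]$, where $\zeta$ has order $p$ and
$X^2=\zeta-1$. By (4.1),
\[
B=V[Y]\Big/\prod_{a=1}^{p-1}(Y^2-u_aX^2),\qquad
u_a=\frac{\zeta^a-1}{\zeta-1}\equiv a \pmod X.
\]
Put $Z=Y/X$. The ring $\bar B=B[Z]$ is the product of the $V[Z]/(Z^2-u_a)$,
and its graded lattices are projective. For $\mathfrak m=(X,Y)$ we have
$\mathfrak m^j=\bigoplus_{k<d}X^{\max(j,k)}VZ^k$. It follows that
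\[
B_j:=(B:\mathfrak m^j)=B+X^{d-1-j}\bar B\qquad(0\le j\le d),
\]
since the right side is contained in the left and both have length $j(j+1)/2$
modulo $B$. For $j\le d-2$, $B_j$ is a local ring whose radical is a
$B_{j+1}$-module, and $B_{d-1}=\bar B$. This is the chain of overrings used
in~\cite{Le}. We shall make a cluster tilting module from half of the shifts
of the $B_j$; compare~\cite{BIKR} for ungraded curves.

The grading group is $(\Z/2)^2$, and \emph{parity} will mean total degree.
Call a shift of $B_j$ or of $\mathfrak m^j$ \emph{good} if it puts $1$ in
parity $j$. Let $M$ be the sum of all shifts of $B$ and the good shifts of
$B_1,\dots,B_{d-1}$.

To show that $\Ext^1(M,M)=0$ we dualize. We must then lift each map
$\mathfrak m^i\to B/\mathfrak m^j$, with good shifts, to $B$. As $j<d$, the
associated graded ring of $B/\mathfrak m^j$ is $\F_p[X,Y]/(X,Y)^j$. The
images $a_k$ of the generators $X^{i-k}Y^k$ have orders congruent to $j$
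modulo $2$, so for a non-zero map the least order is at most $j-2$. Their
forms of that order satisfy $Y\bar a_k=X\bar a_{k+1}$ in $\F_p[X,Y]$, whence
$\bar a_k=bX^{i-k}Y^k$ for a form $b$. We subtract multiplication by a lift
of $b$ and repeat.

Now let $\Ext^1(M,L)=0$, and suppose that $L$ is a $B_j$-module. We show by
descending induction on $j$ that $L\in\add M$. For $j\ge1$ we have
$B_{j+1}/B_j\cong(B_1/B)^{j+1}$, with good shifts of $B_{j+1}$ and $B_1$.
Taking the fibre product gives
\[
0\to B_j\to B_{j+1}\oplus B^{j+1}\to B_1^{j+1}\to0,
\]
in which $1\in B_j$ has parity $j+1$. Every map from the first term to $L$
extends to the second. So, modulo $\mathfrak mL$, every element of $L$ of
parity $j+1$ is the image of $1$ under a map from a good $B_{j+1}$. For
$j=d-1$ this says that the $\bar B$-lattice $L$ is generated in parity $d-1$,
and the induction starts.

For $j<d-1$ it says that an approximation $M_0\to L$ by the good $B_i$ with
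$i\ge j$ is surjective. (For $j=0$ we use all free modules.) It is therefore
an $M$-approximation, and its kernel $K$ has $\Ext^1(M,K)=0$. Choose it with
the fewest summands $B_j$. Then $K$ projects into the radical of each such
summand. So $K$ is a pure submodule of a $B_{j+1}$-lattice, and is itself a
$B_{j+1}$-module. By induction $K\in\add M$.

Finally, for $B$ we have $\Omega^2=1$, and $\nu$ is the shift by $(1,1)$,
which preserves $M$. By (2.2) the group $\Ext^1(L,K)$ is dual to
$\Ext^1(K,\nu L)=0$. So $L$ is a summand of $M_0$, and (2.1) is proved.

\medskip
We turn to the \textbf{order $8$}, where
\[
W=(t-1)(t+s^4)(t^2+s^2)(t^4+s)(s-1).
\]
We apply (b) to the regular ring $R=S[F_0,F_2,F_4]$, with $f=f_1$ and
$f'=f_3$. The ring $R'=(S/f_3)[F_0]$ is regular. By (4.1), $R'/f_2$ and
$R'/f_4$ are discrete valuation rings, and $R'/(f_2,f_4)=\F_2[F_0]/F_0^4$. So
(a) shows that $D(R/f_3)$ has finitely many indecomposables. The same holds
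for $f_1$, on interchanging $s$ and $t$.

Modulo $(f_1,f_3)$ we have $s=t=-1$. Changing the sign of an $f_j$ does not
alter the category of graded modules, so we may take
\[
B=\Z_2[X,Y,Z]/(X^2-2,\;Y^2-2,\;Z^2-2),
\]
graded by $(\Z/2)^3$, with $\mathfrak m=(X,Y,Z)$. We describe its lattices by
the method of~\cite{RR}. Graded lattices over $\bar B=B[Y/X,Z/X]$ are free. A
$B$-lattice $L$ without free summands is a module over
$B'=\End(\mathfrak m)=\Z_2+X\bar B$. If $L^\flat$ is its largest
$\bar B$-submodule, then $L\subset X^{-1}L^\flat$.

The units of $\bar B$ identify the four even components of
$X^{-1}L^\flat/L^\flat$ with a single $\F_2$-space $V$, and $L/L^\flat$ cuts
out four subspaces $V_1,\dots,V_4$ of it. The odd components give a second
quadruple. By lifting bases we see that these quadruples determine $L$, and
that their decompositions lift to $L$. A pure sublattice $K\subset L$ has
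$K^\flat=K\cap L^\flat$, so its quadruples embed in those of $L$.

Let $L$ be indecomposable and not free. It has only one non-zero quadruple.
Put $a=\dim V$, which is the rank of $L$, and $b=\sum\dim V_j$. We claim:

\st{5.2}{If $b>2a$, then the ranks of the syzygies of $L$ are unbounded.}

If $b>2a$ or $a>1$, then any three $V_j$ span $V$. Otherwise a summand with
$a=1$ and $b\le1$ would split off. Spanning implies $\mathfrak mL=L^\flat$,
so $L$ has $b$ minimal generators and $\dim\mathfrak mL/\mathfrak m^2L=4a$.
Since $\dim\mathfrak m/\mathfrak m^2=3$, the syzygy $\Omega L$ needs at least
$3b-4a$ generators. It is again indecomposable, with invariants $a',b'$ say.
If $b>2a$ we get $a'=b-a>a$ and $b'\ge3b-4a>2a'$, and (5.2) follows by
iteration.

Now let $N\cong\Omega^2N$ have no free summands, and let $N'$ be the sum of
all shifts of $N$, $B'$ and $\bar B$. By (5.2) all indecomposable quadruples
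occurring in $N'$ have $b\le2a$. As representations of the quiver
$\tilde D_4$ they are therefore preprojective or regular. If $\Xi$ is their
sum, the classification in~\cite{DR} shows that subrepresentations of $\Xi^k$
have no preinjective summands, and that $\dim\Hom(K,\Xi)$ is bounded as $K$
runs over the non-preinjective indecomposables. An indecomposable
$K\subset\Xi^k$ has $\dim K\le\dim\Hom(K,\Xi)\cdot\dim\Xi$. So over $\F_2$
there are only finitely many.

Let $N^\circ$ be the sum of the corresponding lattices. Then
$N'\in\add N^\circ$, and $\add N^\circ$ is closed under pure sublattices. An
$N^\circ$-approximation of a $B'$-lattice is surjective, and its kernel lies
in $\add N^\circ$. Thus $N^\circ$ is an Auslander generator containing $N$,
and (b) applies.

By (4.4) we now have Auslander generators over $\Z_p$ for the orders $p$,
$p^2$ and $8$. They are completions of lattices over $\Z$, because the simple
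factors of $\Lambda\otimes\Q$ remain simple, with the same matrix size, over
$\Q_p$.

\section*{6. Construction of the list}

Suppose first that $G=\prod G_p$ is abelian, with Sylow subgroups as in
Theorem~A. Then $\Lambda=\bigotimes\Lambda_p$, where $\Lambda_p$ is the
integral order belonging to $G_p$. Put
$\Lambda'_p=\bigotimes_{q\ne p}\Lambda_q$. After completion at $p$ this is a
product of matrix rings over unramified extensions of $\Z_p$. It is therefore
separable, and its action does not affect projective dimensions.

For finite $X$, the $\Lambda_p$-module $k_*X$ is the invariant of a finite
$G_p$-algebra, obtained by taking crossed products with the other factors. So
(2.4) for the $G_p$ implies it for $G$. In the same way, if $M_p$ is an
Auslander generator for $\Lambda_p$, then $\bigoplus_pM_p\otimes\Lambda'_p$
is one for $\Lambda$, since at $p$ all the terms but the $p$-th are
projective. Now (2.6) gives a finite algebra $C_G$ for which all
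homomorphisms lift. This is the second assertion of Theorem~A.

Now let $G$ be any group with such Sylow subgroups. Its elementary subgroups
$E$ are abelian, and Brauer's induction theorem gives
\[
1=\sum_E\Ind_E^Ga_E,\qquad a_E\in R(E).
\]
Let $C$ be the sum of the algebras $\Ind_E^GC_E$, $C(G/H)$ and
$\Sigma C(G/H)$. By adjunction, a $\Gamma$-homomorphism $\varphi:hA\to hB$
gives a homomorphism of the invariants for each $E$. This lifts to some
$\xi_E\in KK_0^E(A,B)$. Put
\[
\xi=\sum_E\mathrm{tr}_E^G(a_E\,\xi_E)\in KK_0^G(A,B).
\]
Each $\xi_E$ induces $\varphi$ on $K_*^H$ for $H\subset E$, and $\varphi$
commutes with restriction, induction, conjugation and multiplication by
characters. By the double coset formula, $\xi$ induces
$\sum_E(\Ind_E^Ga_E)\varphi=\varphi$ on $K_*^H$ for every $H\subset G$. If
$\varphi$ is an isomorphism, $\xi$ is therefore an equivalence. So the list
$C$ is sufficient.

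\section*{7. The remaining groups}

Suppose that $G$ has a sufficient list $C$. Let $H\subset G$, let $P'$ be a
finite sum of algebras $C(H/H')$, and put $R=KK_0^H(P',P')$. We first show:

\st{7.1}{There is a finitely generated $R$-module $N$ such that every
finitely generated $R$-module is a summand, in the derived category, of a
two-term complex $N_1\to N_0$ with $N_j\in\add N$.}

For a $G$-algebra $X$ put $kX=KK_0^H(P',X)$, and take $N=kC$. Every finitely
generated $R$-module is a summand of $kX$ for some finite $X$: we take the
cone of a presentation and induce up to $G$.

Choose $C_1\to C_0\to X$, with $C_j\in\add C$, which presents $hX$, and let
$X'$ be the cone of $C_1\to C_0$. The map $hC_0\to hX'$ factors through a
homomorphism $\varphi:hX\to hX'$. We apply sufficiency to the automorphism
$\left(\begin{smallmatrix}1&0\\\varphi&1\end{smallmatrix}\right)$ of
$h(X\oplus X')$, and obtain a map $\xi:X\to X'$ which agrees with $\varphi$
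on the equivariant $K$-groups of all subgroups.

Let $P_0\to X$ be an approximation by $\Ind_H^G(P'\oplus\Sigma P')$, with
fibre $Y$, and lift it to $P_0\to C_0$. The composite $P_0\to C_0\to X'$
equals $P_0\to X\xrightarrow{\xi}X'$, so it vanishes on $Y$. Hence $Y\to C_0$
lifts to $C_1$. We get maps of complexes
\[
[\,kY\to kP_0\,]\longrightarrow[\,kC_1\to kC_0\,]\longrightarrow kX
\]
whose composite is a quasi-isomorphism. This proves (7.1).

A group which is not covered by Section~6 has a subgroup $H$ which is
non-cyclic of order $8$, or $\Z/16$, or $\Z/p^3$ or $\Z/p\times\Z/p$ with $p$
odd. We shall contradict (7.1) in each case.

A non-cyclic group $H$ of order $8$ has a central subgroup $H'$ of order $2$
whose quotient is a four-group. For $P'=C(H/H')$ we get $R=\Z[(\Z/2)^3]$,
whose localization at $2$ is a local complete intersection of codimension
$3$. By (7.1) its stable derived category would have Rouquier dimension at
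most $1$. But Bergh, Iyengar, Krause and Oppermann~\cite{BIKO} have shown
that for a local complete intersection of codimension $c$ this dimension is
at least $c-1$.

For the other cases we use Oppermann's method of families~\cite{Op}. Let
$\cM$ be an $R[u,v]$-module which, over $\Z[u,v]$, has a finite filtration by
copies of $\F_p[u,v]$. Let $g(u)$ and $g'(v)$ be monic integer polynomials
which are irreducible modulo $p$, and put $M=\cM/(g,g')$. The two connecting
maps
\[
M\to(\cM/g)[1]\to\cM[2]
\]
compose to the Koszul class $\kappa\in\Ext^2_R(M,\cM)$.

\st{7.2}{If \textup{(7.1)} holds, then $\kappa=0$ for some $g$ and $g'$.}

Indeed $\Ext^1_R(N,\cM)$ is finitely generated over $\Z[u,v]$, and its
associated primes contain $p$. So we can choose $g$ to be injective on it.
Similarly we then choose $g'$ to be injective on $\Ext^1_R(N,\cM/g)$. Let
$[N_1\to N_0]\to M$ be a retraction. The first connecting map is killed by
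$g'$, so it vanishes on $N_0$ and factors through $N_1[1]$. The second is
killed by $g$, so it vanishes on $N_1[1]$. Hence $\kappa=0$.

For the cyclic groups, let $T$ be a complete regular local $\Z_p$-algebra
with residue field $\F_p$ and regular parameters $\tau,a,b$. Put
\begin{equation}
\cM=T[u,v]/(a-u\tau^\alpha,\;b-v\tau^\beta,\;\tau^m),\qquad
\alpha,\beta\ge1,\quad m>\alpha+\beta.\tag{7.3}
\end{equation}
Then $\kappa$ is always non-zero over $T$. To see this we make an unramified
extension which splits $g$ and $g'$, and so reduce to $g=u-u_0$ and
$g'=v-v_0$. Now $M=T/(a-u_0\tau^\alpha,\,b-v_0\tau^\beta,\,\tau^m)$, and on
$\cM$ these three equations are $\tau^\alpha g$, $\tau^\beta g'$ and $0$.
Comparing Koszul complexes, we find that the image of $\kappa$ in
$\Ext_T^2(M,M)=M^3$ is $(\pm\tau^{\alpha+\beta},0,0)\ne0$.

For $H=\Z/16$ we take $P'=P_2$, in the notation of Section~4, so that
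$R=\Z[s,t]/(s^4-1,t^4-1)$. We use (7.3) with
\[
T=S,\qquad(\tau,a,b)=(2,\,t-1,\,s-1),\qquad\alpha=\beta=1,\qquad m=3.
\]
This is an $R$-module because $(1+2u)^4\equiv1\pmod 8$, and so (7.2) is
contradicted.

For $H=\Z/p^3$ we take $P'=P_1\oplus P_2$. The completion of $R$ is an
algebra over the regular ring $T=S[F]/(F^2-f_2)$, with $F=r+i$. We use (7.3)
with
\[
(\tau,a,b)=(t-1,\,s-1,\,F),\qquad\alpha=1,\qquad\beta=(p-1)/2,\qquad m=p.
\]
On $\cM$ the element $f_2=v^2\tau^{p-1}$ is a unit multiple of $p$. So
$p\tau=0$ and $t^p=s^p=1$. We therefore get an $R[u,v]$-module by placing
$\cM$ at both vertices, with $r=i=F$. As $p$ is odd, its restriction to $T$
has $\cM$ as a summand, and again $\kappa\ne0$.

Finally let $H=\Z/p\times\Z/p$ and $R=\Lambda\otimes\Lambda$, where $\Lambda$
is the order for $\Z/p$. Put $x=t-1$ and $y=s-1$, and define a
$\Lambda[u]$-module $\cM'$ by
\[
\cM'_1=\F_p[u][x]/x^2,\qquad\cM'_0=\F_p[u][y]/y^2,\qquad r(1)=y,\qquad
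i(1)=ux .
\]
The relations hold because $ir$, $ri$, $x^{p-1}$ and $y^{p-1}$ all vanish.
The extension
\[
0\to\cM'\xrightarrow{\,g\,}\cM'\to\cM'/g\to0
\]
does not split over $\Lambda$. For $u$ acts on $\cM'_1/x$ as
$x^{-1}iy^{-1}r$, and so a splitting would be $\F_p[u]$-linear there.

Let $\cM''$ be the same module in the variable $v$, and put
$\cM=\cM'\otimes\cM''$. Take projective resolutions $Q'\to\cM'/g$ and
$Q''\to\cM''/g'$ over $\Lambda$. The pull-back of $\kappa$ to $Q'\otimes Q''$
is the product of the two extension classes in the cohomology of
$\Hom(Q',\cM')\otimes_{\F_p}\Hom(Q'',\cM'')$. It is non-zero by the K\"unneth
formula. This contradicts (7.2), and completes the proof of Theorem~A.

\end{document}
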